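\documentclass[10pt]{article}
\usepackage[hscale=0.78,vscale=0.8]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ttlpar}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\Access}{Access}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\Select}{Select}
\DeclareMathOperator{\RankPrefix}{RankPrefix}
\DeclareMathOperator{\SelectPrefix}{SelectPrefix}
\DeclareMathOperator{\Append}{Append}
\DeclareMathOperator{\Insert}{Insert}
\DeclareMathOperator{\Delete}{Delete}
\DeclareMathOperator{\Init}{Init}
\DeclareMathOperator{\LT}{LT}

\begin{document}

\title{The Wavelet Trie from Left to Right:\\
A Simpler Proof of Its Time and Space Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

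\begin{abstract}
The \emph{Wavelet Trie} of Grossi and Ottaviano stores a changing sequence of strings in compressed space. It answers access, rank and select queries on strings and on their prefixes, and it accepts strings never seen before. The hardest part of its analysis is a compressed bitvector with constant-time queries and appends, originally obtained from the logarithmic method, fusion trees, de-amortization and global rebuilding.

We prove the same worst-case bounds with a bitvector that needs none of these. It is a fixed number of arrays, written once from left to right. One way of splitting an integer into three parts serves both queries: rank splits its argument, and select splits its answer. We also give short, self-contained proofs of the fully dynamic and static bounds.
\end{abstract}

\section{Introduction}

A log of visited URLs and a column of a database are both sequences of strings. Their entries repeat and share prefixes, so they compress well. They also keep acquiring new values, so an index for them cannot fix its alphabet in advance.

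\ttlpar{Indexed sequences of strings.}
Let $S=\langle s_0,\dots,s_{n-1}\rangle$. Positions and occurrences are numbered from $0$. We want the following operations.
\begin{itemize}
\item $\Access(i)$ returns $s_i$.
\item $\Rank(s,i)$ counts the occurrences of $s$ before position $i$, and $\Select(s,i)$ locates occurrence number $i$ of $s$.
\item $\RankPrefix(s,i)$ and $\SelectPrefix(s,i)$ do the same for the entries that begin with $s$.
\item $\Insert(s,i)$ and $\Delete(i)$ add and remove an entry at position $i$, and $\Append(s)$ adds one at the end.
\end{itemize}

\ttlpar{Wavelet Trie.}
Grossi and Ottaviano~\cite{GO} posed this problem and solved it by placing a bitvector at each internal node of a Patricia Trie. Table~\ref{tab} gives their bounds. The first two rows are their main results (Theorems~4.3 and~4.4 of~\cite{GO}), and the third is their Theorem~3.7.

\begin{table}[ht]
\centering\small
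\begin{tabular}{llll}\toprule
 & \textbf{Updates} & \textbf{Time per operation} & \textbf{Space (in bits)}\\\midrule
Append-only & $\Append$ & $O(|s|+h_s)$ & $|L|+nH_0(S)+O(\sigma w)+o(\tilde hn)$\\
Fully dynamic & all & $O(|s|+h_s\log n)^\dagger$ & $|L|+O(nH_0(S)+\sigma w)$\\
Static & none & $O(|s|+h_s)$ & $\LT+nH_0(S)+o(\tilde hn)$\\\bottomrule
\end{tabular}
\caption{Here $\sigma$ is the number of distinct strings, $w$ the word size, $|L|$ the total length of the trie labels, $h_s$ the depth of $s$, $\tilde h$ the average depth, and $\LT$ the lower bound for storing the distinct strings. ${}^\dagger$When the last copy of $s$ is deleted, $|s|$ is replaced by the maximum string length $\hat\ell$.}
\label{tab}
\end{table}

\ttlpar{Results.}
We prove all three rows. The main simplification is in the append-only bitvector, which~\cite{GO} builds in four stages. Short bitvectors are stored with all their answers. The logarithmic method, applied to static compressed dictionaries and indexed by fusion trees, then gives amortized constant time. Partial rebuilding makes the time worst-case but loses a constant factor in space. A last layer, with its own global rebuilding, recovers that factor.

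Section~\ref{sec:append} replaces the four stages, and the static dictionaries beneath them, by two short arguments. A rank directory describes only the past, so it can be written online. For select we list the block number of every occurrence and split it into three digits. The wider a digit is, the less often it changes, so it suffices to record the changes, and these are found by rank.

The block size depends only on the word size. Hence no parameter changes as the sequence grows, and all nodes have the same redundancy per bit, so the redundancies are summed in one line. The only data structures we take from elsewhere are resizable arrays and AVL trees. No result of~\cite{GO} and no rank/select structure is assumed.

\ttlpar{Related work.}
The Wavelet Trie, its query and update algorithms, the $\Init$ operation, and the implementation of $\Init$ by an offset or by run-length coding all come from~\cite{GO}, which builds on Wavelet Trees~\cite{GGV} and Patricia Tries~\cite{Mor}. Our rank structure is Jacobson's directory~\cite{Jac}, with a third level, over the block code of Raman, Raman and Satti~\cite{RRR}.

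Answering select through rank on a bitvector of run boundaries is a known technique for static data. The closest work to Section~\ref{sec:append} is that of Baumann and Hagerup~\cite{BH}. They compose such reductions into an index for an uncompressed bitvector of known length, and they build it in one pass. Our contribution is a form of this technique that is compressed, needs no knowledge of the length, and is ready for queries after every bit.

Our fully dynamic bitvector follows~\cite{GO} and M\"akinen and Navarro~\cite{MN}, including the latter's idea of moving a few bits per update to cope with changes in $\log n$. We spell it out, and replace the appeal to~\cite{FGM} for its size by a short count. For later work on neighboring problems, see~\cite{NN} on dynamic sequences of symbols and~\cite{PV} on append-only sets of integers.

\section{Preliminaries}

\ttlpar{Model.}
We use a word RAM with $w\ge\log n$, in which addresses and string lengths fit in a word and memory is allocated and freed in constant time. As for the fusion trees used in~\cite{GO}, the program may contain $O(1)$ words of constants that depend only on $w$. Times are worst-case, and space is measured between operations. Logarithms are binary, and in a time bound $\log n$ means $\log(n+2)$.

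\ttlpar{Resizable arrays.}
Brodnik et al.~\cite{Bro} maintain an array of $k$ words in $k+O(\sqrt k+1)$ words, with constant worst-case time for reading or writing a word and for adding or removing the last word. Thus a packed array of $x$ bits occupies
\begin{equation}\label{eq:array}
x+O(\sqrt{wx}+w)=O(x+w)\quad\text{bits.}
\end{equation}
We call the square-root term the \emph{slack}. This cost is not itemized in~\cite{GO}. Without it, our $o(\cdot)$ terms hold as $n\to\infty$, uniformly in $w\ge\log n$. Appendix~\ref{app:slack} shows that the bounds also absorb the slack, both when $n/w\to\infty$ and when $n=O(w)$.

\ttlpar{Entropy.}
If $s$ occurs $n_s$ times in $S$, then $nH_0(S)=\sum_s n_s\log(n/n_s)$. For a bitvector $\beta$ of length $m$ with $k$ ones, let
\[
E(\beta)=\log\binom mk\le m .
\]
Rearranging disjoint substrings $\beta_1,\dots,\beta_r$ of $\beta$ independently gives distinct rearrangements of $\beta$. Therefore
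\begin{equation}\label{eq:super}
E(\beta_1)+\dots+E(\beta_r)\le E(\beta).
\end{equation}
On a bitvector we write $\Rank_c(i)$ and $\Select_c(i)$ for the queries about the bit $c$. The operation $\Init(c,k)$ creates the bitvector $c^k$.

\ttlpar{Patricia Tries.}
As in~\cite{GO}, strings are binary, and the $\sigma$ distinct strings of $S$ form a prefix-free set at all times; a terminator ensures this. Their Patricia Trie has $\sigma$ leaves and $\sigma-1$ internal nodes, each with a $0$-child and a $1$-child. Every node has a label, possibly empty. The labels and branching bits from the root to a leaf spell the string of that leaf. We write $L$ for the concatenation of the labels, and $h_s$ for the number of internal nodes met in a search for $s$. For an update, $h_s$ refers to the trie that contains $s$. Labels are processed a word at a time, so in the time bounds $|s|$ may also count the symbols of a string before binary encoding.

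\section{The Wavelet Trie}\label{sec:wt}

\begin{definition}[\cite{GO}]
For a node $v$ of the Patricia Trie, let $S_v$ be the subsequence of $S$ formed by the entries whose leaves lie in the subtree of $v$, and let $n_v=|S_v|$. The \emph{Wavelet Trie} stores at each internal node $v$ a bitvector $\beta_v$ of length $n_v$, whose bit $i$ tells to which child entry $i$ of $S_v$ belongs.
\end{definition}

\begin{lemma}\label{lem:query}
Each of the five queries takes one trie descent and $O(h_s)$ bitvector queries, where $s$ is the string given or returned.
\end{lemma}
\begin{proof}
Let $u$ be the $c$-child of $v$. The first $i$ entries of $S_v$ include exactly $\Rank_c(i)$ entries of $S_u$, and entry $i$ of $S_u$ is entry $\Select_c(i)$ of $S_v$, where both queries are on $\beta_v$. In particular, $n_u=\Rank_c(n_v)$.

For $\Access$, start at the root, repeatedly read $c=\beta_v[i]$ and go to the $c$-child with $i\gets\Rank_c(i)$, and output the string spelled. For a prefix query, search for the highest node $u$ whose spelled string begins with $s$. The entries with prefix $s$ are those of $S_u$, and there are none if the search fails. Then $\RankPrefix$ maps $i$ down to $u$ by rank, and $\SelectPrefix$ maps $i$ up from $u$ by select. For $\Rank$ and $\Select$, take for $u$ the leaf of $s$, if there is one.
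\end{proof}

\ttlpar{Total size.}
Let $\tilde h=\frac1n\sum_i h_{s_i}$ and $N=\tilde hn$. Sums over $v$ range over the internal nodes.

\begin{lemma}\label{lem:sum}
$\sum_v E(\beta_v)\le nH_0(S)\le N=\sum_v n_v$.
\end{lemma}
\begin{proof}
If $v$ has children $u$ and $u'$, then $2^{E(\beta_v)}=n_v!/(n_u!\,n_{u'}!)$. The product over $v$ telescopes to $n!/\prod_s n_s!$. Multiplying this by $\prod_s(n_s/n)^{n_s}=2^{-nH_0(S)}$ gives one term of the expansion of $(\sum_s n_s/n)^n=1$, which proves the first inequality. The second is Shannon's bound for the prefix code formed by the branching bits. Finally, entry $s_i$ contributes one bit to each of $h_{s_i}$ bitvectors.
\end{proof}

\section{Dynamic Wavelet Tries}

The trie itself is an ordinary pointer structure. Appendix~\ref{app:trie} proves the following.

\begin{lemma}\label{lem:trie}
The Patricia Trie can be kept in $|L|+O(\sigma w)$ bits, with $O(|s|+h_s)$ time to search for, spell or insert a string $s$, and $O(\hat\ell+h_s)$ time to remove it.
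\end{lemma}

\ttlpar{Updates.}
Consider $\Insert(s,i)$ on a nonempty sequence, and suppose first that $s$ is new. By prefix-freeness, the search fails inside the label of some node $v$: the label is $\alpha c\delta$, while $s$ continues with $\alpha\bar c\eta$, where $\bar c=1-c$. Put above $v$ a new node with label $\alpha$ and bitvector $\Init(c,n_v)$. Its $c$-child is $v$, relabeled $\delta$, and its other child is a new leaf labeled $\eta$.

Now $s$ has a leaf. Descend to it, and at each internal node insert the branching bit $c$ at position $i$ and set $i\gets\Rank_c(i)$. If $s$ is being appended, every one of these bits is appended too.

For $\Delete(i)$, follow the path of $\Access(i)$ and delete each bit that was read. If the leaf has no entries left, remove it and merge its parent with its sibling, discarding the parent's bitvector, which is now constant. The empty sequence is represented by the empty trie. So an update costs $O(h_s)$ bitvector operations, $O(1)$ descents, and at most one change to the trie.

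\ttlpar{Main results.}
The two theorems below follow from the bitvectors of Sections~\ref{sec:append} and~\ref{sec:full}.

\begin{theorem}\label{thm:append}
A sequence of strings can be maintained in $|L|+nH_0(S)+O(\sigma w)+o(\tilde hn)$ bits, so that $\Access$, $\Rank$, $\Select$, $\RankPrefix$, $\SelectPrefix$ and $\Append$ take $O(|s|+h_s)$ time.
\end{theorem}

\begin{theorem}\label{thm:full}
A sequence of strings can be maintained in $|L|+O(nH_0(S)+\sigma w)$ bits, so that the five queries, $\Insert$ and $\Delete$ take $O(|s|+h_s\log n)$ time, except that deleting the last copy of $s$ takes $O(\hat\ell+h_s\log n)$ time.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:append} and~\ref{thm:full}]
Store the trie by Lemma~\ref{lem:trie}, and the bitvectors by Theorem~\ref{thm:abv} or Theorem~\ref{thm:dbv}, respectively. The times follow from Lemma~\ref{lem:query} and the updates above. By Lemma~\ref{lem:sum}, the append-only bitvectors total $nH_0(S)+O(\varepsilon N+\sigma w)$ bits, where $\varepsilon=O(\log\log w/\log w)$ tends to $0$ because $w\ge\log n$. Their slack is covered by Lemma~\ref{lem:slack}. The fully dynamic bitvectors total $O(nH_0(S)+\sigma w)$ bits, again by Lemma~\ref{lem:sum}.
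\end{proof}

\subsection{Append-only bitvectors}\label{sec:append}

Fix $b=\lceil\frac12\log w\rceil+1$ and $\varepsilon=(\log b)/b$.

\begin{theorem}\label{thm:abv}
A bitvector $\beta$ of length $m\le2^{O(w)}$ can support $\Init$, $\Append$, $\Access$, $\Rank$ and $\Select$ in $O(1)$ time, using $E(\beta)+O(\varepsilon m+w)$ bits plus a slack of $O(\sqrt{wE(\beta)})$ bits.
\end{theorem}

Cut $\beta$ into $t=\lfloor m/b\rfloor$ full \emph{blocks} of $b$ bits, numbered from $0$, and an unfinished block number $t$. The \emph{code} of a full block with $k$ ones is its index among all such blocks, written in $\lceil\log\binom bk\rceil$ bits. Tables for code lengths, encoding, decoding, and rank and select within a block take $O(b^22^b)=O(w)$ bits. They are our word-size constants.

For an integer $j$, let $j'$ and $j''$ be $j$ rounded down to a multiple of $b$ and of $bw$, respectively. Note that $(j')''=j''$. Both rank and select will use three arrays of the following shape.
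\begin{center}
\begin{tabular}{lccc}\toprule
 & fine & middle & coarse\\\midrule
number of entries, at most & $t+1$ & $t/b+1$ & $t/(bw)+1$\\
bits per entry & $O(\log b)$ & $O(\log w)$ & $O(w)$\\\bottomrule
\end{tabular}
\end{center}
Call such a triple a \emph{directory}. Since $\log w=O(b)$, a directory takes $O(t\log b+w)=O(\varepsilon m+w)$ bits.

\begin{lemma}[Rank]\label{lem:rank}
A bitvector $\beta$ of length $m\le 2^{O(w)}$ with $k$ ones can support $\Append$, $\Rank$ and the retrieval of any block in $O(1)$ time, using one array of at most $\min\{E(\beta),k\log b\}+t$ bits and $O(\varepsilon m+w)$ further bits.
\end{lemma}
\begin{proof}
Keep the unfinished block in a word, and concatenate the codes of the full blocks in an array. Rounding up costs at most $t$ bits in all, so the bound on this array follows from~\eqref{eq:super} and from $\binom bi\le b^i$.

For $0\le j\le t$, let $f(j)$ be either the number of ones or the number of code bits in the blocks before block $j$. In both cases $0\le f(j+1)-f(j)\le b$. Write
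\[
f(j)=\bigl(f(j)-f(j')\bigr)+\bigl(f(j')-f(j'')\bigr)+f(j'').
\]
The first term is at most $b^2$. The second is at most $b^2w$ and depends only on $j'$. The third is at most $m$ and depends only on $j''$. So the three terms, indexed by $j$, $j'/b$ and $j''/(bw)$, form a directory. Keep one directory for each of the two functions.

They give the position of the code of a full block, its number of ones, and the number of ones before any block. Table lookups then decode the block and finish a rank query. When an append fills a block, we append its code and at most one entry to each directory array.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abv}]
Store $\beta$ by Lemma~\ref{lem:rank}, which provides $\Access$ and $\Rank$. By~\eqref{eq:array} and $\sqrt{wt}\le w+t$, this fits in the stated space.

For each bit $c$, let $q_i\in[0,t]$ be the number of the block that holds occurrence $i$ of $c$. Given $q_i$, we answer $\Select_c(i)$ by retrieving that block and looking up its occurrence number $i-\Rank_c(bq_i)$. So it suffices to store the nondecreasing sequence $q_0,q_1,\dots$. Write
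\[
q_i=(q_i-q_i')+(q_i'-q_i'')+q_i''.
\]
The three terms are at most $b$, $bw$ and $t$. As $i$ grows, they can change only when $q_i$, $q_i'$ and $q_i''$, respectively, increase. This happens at most $t$, $t/b$ and $t/(bw)$ times. Hence, if we record each term just once per run of equal values, the three resulting arrays form a directory.

With each of these arrays $A$, keep a bitvector $\mu$ whose bit $i$ is $1$ exactly when a run starts at $i$. The term for $q_i$ is then
\[
A[\Rank_1(i+1)-1],
\]
with the rank taken in $\mu$. Store $\mu$ by Lemma~\ref{lem:rank}. It has at most $m$ bits and at most $t+1$ ones, so it takes $O((t+1)\log b+\varepsilon m+w)=O(\varepsilon m+w)$ bits.

Appending $c$ to $\beta$ adds the value $\lfloor m/b\rfloor$ to the sequence for $c$. For each of its three terms, we append $0$ to $\mu$ if the term equals the last entry of $A$. Otherwise we append $1$ to $\mu$ and the term to $A$. This takes constant time.

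Finally, $\Init(c,k)$ records the pair $(c,k)$ and starts an empty structure for the bits that follow. Queries are adjusted for the prefix $c^k$ by constant-time arithmetic, and by~\eqref{eq:super} the space bound still holds.
\end{proof}

\subsection{Fully dynamic bitvectors}\label{sec:full}

\begin{theorem}\label{thm:dbv}
A bitvector $\beta$ of length $m\le2^{O(w)}$ can support $\Init$, $\Insert$, $\Delete$, $\Access$, $\Rank$ and $\Select$ in $O(\log m)$ time, using $O(E(\beta)+w)$ bits. In particular, a constant bitvector occupies $O(1)$ words and can be discarded in constant time.
\end{theorem}
\begin{proof}
Suppose first that the length never exceeds a given capacity $M$, and put $\lambda=2\lfloor\log M\rfloor+2$. Encode each maximal run, of length $r$, by its bit and the Elias $\gamma$ code of $r$~\cite{Eli75}. This takes $2\lfloor\log r\rfloor+2\le\min\{\lambda,4\log(r+1)\}$ bits. Two adjacent runs of lengths $r_1,r_2$ thus take at most $8\log(r_1+r_2)\le8\log\binom{r_1+r_2}{r_1}$ bits. Pairing the runs from left to right and using~\eqref{eq:super}, we get at most $8E(\beta)+\lambda$ bits in all.

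Group the codes into \emph{chunks} of $\lambda$ to $3\lambda$ bits: close a chunk as soon as it has at least $\lambda$ bits, and add any remainder to the last one. An encoding shorter than $\lambda$ is a single chunk. Make the chunks the leaves of an AVL tree in which every node counts the zeros and the ones of $\beta$ below it. A query descends the tree and scans one chunk. An update alters at most three consecutive runs. We take out their chunks, with one more adjacent chunk if there is any, edit and regroup the codes, and put back $O(1)$ chunks. $\Init$ creates a single chunk. Each operation takes $O(\lambda)$ time.

Keep the nodes in a resizable array, with indices as parent and child links, and fill the place of a deleted node with the last one. There are $O(E(\beta)/\lambda+1)$ nodes of $O(\lambda)$ bits, so the space is $O(E(\beta)+w)$.

To remove the capacity, keep $\beta=\beta_1\beta_2$ in two such structures; by~\eqref{eq:super} this preserves the space bound. Work in phases. A phase starts with $\beta_2=\beta$, of length $m_0$ say, and with an empty $\beta_1$ of capacity $2m_0+3$. (After $\Init$, both parts have this capacity.) After every update, move four bits, or all that remain, from the front of $\beta_2$ to the end of $\beta_1$. When $\beta_2$ is empty, $\beta_1$ takes its place and a new phase starts. A phase has at most $m_0/3+1$ updates and a structure lives for at most two phases, during which $4m_0/9-2\le m\le2m_0+3$. So the capacities suffice, and $\lambda=O(\log m)$.
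\end{proof}

\section{Static Wavelet Tries}

Let $e=2\sigma-2$ be the number of trie edges. The quantity $\LT$ of~\cite{GO} is $|L|+e+\lceil\log\binom{|L|+e}{e}\rceil$.

\begin{theorem}
A fixed sequence of strings can be stored in $\LT+nH_0(S)+o(\tilde hn)$ bits and $O(1)$ further words, so that the five queries take $O(|s|+h_s)$ time.
\end{theorem}
\begin{proof}
The case $\sigma=1$ is trivial. Otherwise $N\ge n$. Also $N\ge\sigma\log\sigma$, since $N$ is at least the total depth of the leaves. Hence $\sigma=O(N/\log n)$. All bitvectors below have length $O(n^2)$, so we may build them by Theorem~\ref{thm:abv} with $\lceil\log n\rceil$ in place of $w$. Then $b=O(\log\log n)$. We store the finished arrays without slack.

Number the nodes from $0$ in level order, and mark the internal ones in a bitvector of length $2\sigma-1$, as in~\cite{Jac}. The $c$-child of node $i$ is node $2\Rank_1(i)+1+c$, and select gives the parent. Concatenate the labels in this order, and likewise the bitvectors $\beta_v$. Store the latter concatenation as one bitvector. At most $\sigma$ of its blocks meet more than one $\beta_v$, and these cost at most $b$ code bits each. Applying~\eqref{eq:super} and Lemma~\ref{lem:sum} to the other blocks, we obtain $nH_0(S)+O(\varepsilon N+\sigma b+w)=nH_0(S)+o(N)+O(w)$ bits. A query on $\beta_v$ takes $O(1)$ queries on the concatenation once we know where $\beta_v$ starts.

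It remains to store, for each concatenation, at most $e$ boundaries $x_1\le x_2\le\cdots$ in $[0,u]$, where $u=|L|$ or $u=N$. We use the Elias--Fano method~\cite{Eli74}. Store the low $d=\lfloor\log(1+u/e)\rfloor$ bits of each $x_i$ explicitly. Recover the rest by select on a bitvector of length at most $3e+1$ with ones at the positions $\lfloor x_i/2^d\rfloor+i$. The cost is $e\log(1+u/e)+O(\sigma+w)$ bits. For $u=|L|$ the first term is at most $\log\binom{|L|+e}{e}$. For $u=N$ it is $o(N)$, because $e=o(N)$. Adding the $|L|$ label bits gives the space, and Lemma~\ref{lem:query} gives the time.
\end{proof}

\section{Conclusion}

The bitvectors of the append-only Wavelet Trie can be written directly in their final form, with no static structure to dynamize. We chose very small blocks so that the tables fit in $O(1)$ words, which is enough for the $o(\tilde hn)$ term of~\cite{GO}. If $n$ is known, $w=\Theta(\log n)$ and larger tables are allowed, the proof of Theorem~\ref{thm:abv} works unchanged with $b=\lceil\frac12\log n\rceil$ and gives the customary rate $\varepsilon=O(\log\log n/\log n)$.

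\appendix

\section{Slack of the resizable arrays}\label{app:slack}

The following lemma is needed only to charge for the slack in Theorem~\ref{thm:append}.

\begin{lemma}\label{lem:slack}
The sum $\sum_v\sqrt{wE(\beta_v)}$ is $O(\sigma w)$ if $n=O(w)$. For $n\ge2w$ it is at most $\sigma w+9N/\log^{1/6}(n/w)$, which is $\sigma w+o(N)$ as $n/w\to\infty$.
\end{lemma}
\begin{proof}
The first claim follows from $E(\beta_v)\le n$. For the second, put $K=\log^{1/3}(n/w)\ge1$. A node with $E(\beta_v)\le w$ contributes at most $w$, and a node with $n_v>Kw$ at most $n_v/\sqrt K$. Call the other internal nodes \emph{critical}. They satisfy $w<E(\beta_v)\le n_v\le Kw$ and contribute at most $n_v$ each.

Let $u$ be either child of a critical node $v$. The inequality $\log\binom mk\le k\log(3m/k)\le2\sqrt{km}$ gives $w<2\sqrt{n_uKw}$, so $n_u>w/(4K)$. Thus $n_v$ drops by more than $w/(4K)$ whenever a downward path leaves a critical node, and no such path has more than $4K^2$ critical nodes.

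An entry of $S$ whose path has a critical node is a string that occurs at most $Kw$ times. It therefore contributes at least $\log(n/(Kw))=K^3-\log K\ge K^3/2$ to $nH_0(S)\le N$. So there are at most $2N/K^3$ such entries, and the sum of $n_v$ over the critical nodes is at most $4K^2\cdot2N/K^3\le8N/\sqrt K$.
\end{proof}

\section{Storing the Patricia Trie}\label{app:trie}

\begin{proof}[Proof of Lemma~\ref{lem:trie}]
As in~\cite{GO}, consecutive labels share storage. Partition the nodes into $\sigma$ downward paths, each ending at a leaf. Store the labels and branching bits of each path as one string, to which the top node of the path points. Every node also stores its parent, its children and the length of its label. The total is $|L|+O(\sigma w)$ bits. A descent from the root keeps track of its current string and offset, so it can read every label it meets.

When an insertion splits a node, both halves stay on the old path, whose string does not change. The new leaf forms a path by itself, and its string is a suffix of $s$.

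Now remove a leaf $x$ with parent $p$ and sibling $y$. If $p$ is on the path of $y$, then $x$ is alone on its path and we free its string. Otherwise $y$ is the top of its path. We then replace the strings of the two paths by one, consisting of the string of $x$'s path up to the end of $p$'s label, the branching bit of $y$, and the string of $y$'s path. This is a suffix of a stored string, so it is written in $O(\hat\ell)$ time. In both cases, merging $p$ with $y$ changes only $O(1)$ further fields.
\end{proof}

\end{document}
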